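# The exact wave cone in quadratic compensated compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov gave a sufficient condition for weak lower semicontinuity of a quadratic form under pseudodifferential constraints whose symbols satisfy a commutator condition, and applied it to inhomogeneous second-order systems. We remove the commutator condition, obtain a necessary and sufficient condition, and determine all defect measures. We also obtain a necessary and sufficient condition for every constant-coefficient differential system, of any order, with compactness imposed in any isotropic or anisotropic $L^2$-Sobolev spaces. This condition depends only on jets of bounded order and is decidable for rational data. Its sufficiency extends to continuous coefficients. An example shows that, for general variable-coefficient differential systems, no cone gives a necessary and sufficient condition.

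## 1. Background and results

### 1.1. Conventions

Let $\Omega\subset\mathbb R^n$ be open, $D=-i\partial$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The Fourier transform $\mathcal Ff=\hat f$ is unitary, and $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm.

We consider sequences $u_r\rightharpoonup u$ in $L^2_{\rm loc}(\Omega;\mathbb C^N)$, and call them *admissible* if they satisfy a given constraint. Put $U_r=u_r-u$. Our constraints say that certain linear images of $u_r$ are precompact, so the corresponding images of $U_r$ tend to zero. A *defect measure* is a weak-* limit $\mu$ of $U_rU_r^*\,dx$ along an admissible sequence. We write $\mu=H\nu$ with $\nu=\operatorname{tr}\mu$.

Let $q(x,\lambda)=\lambda^*Q(x)\lambda$, with $Q$ continuous and Hermitian. We call $q$ *lower semicontinuous* (lsc) if $v\ge q(x,u)\,dx$ whenever $u_r$ is admissible and $q(x,u_r)\rightharpoonup v$ as measures. Since $q(x,u_r)-q(x,u)-q(x,U_r)\rightharpoonup0$, this is equivalent to
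$$\operatorname{tr}(Q\mu)\ge0\quad\text{for every defect measure }\mu .$$

A *cone* is a nonempty closed set $\Lambda\subset\mathbb C^N$ stable under multiplication by complex scalars. We write $\mathcal C(\Lambda)$ for the set of finite sums $\sum\lambda_i\lambda_i^*$ with $\lambda_i\in\Lambda$.

### 1.2. What was known

For first-order constant-coefficient constraints in $H^{-1}_{\rm loc}$, lower semicontinuity is equivalent to nonnegativity on the wave cone (Murat [Mu], Tartar [T1]). Sufficiency was extended to variable coefficients and classical pseudodifferential operators by Tartar [T2] and Gérard [G], and to ultraparabolic systems by Panov [P1].

The widest class of symbols I know of is that of Panov [P2]. Let
$$T=\sum_{k=1}^K c_k(x)p_k(D),\qquad c_k\in C(\Omega;\mathbb C^{m\times N}),\quad p_k\in L^\infty(\mathbb R^n), \tag{1}$$
put $p(x,\xi)=\sum c_k(x)p_k(\xi)$, and impose the constraint
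$$T(\varphi u_r)\text{ is precompact in }L^2_{\rm loc}(\Omega)\text{ for every }\varphi\in C_c^\infty(\Omega). \tag{2}$$
Let $\mathscr A$ be the algebra of symbols $p\in L^\infty$ such that $[p(D),\varphi]$ is compact on $L^2$ for all $\varphi\in C_c(\mathbb R^n)$. Theorem 4.1 of [P2] states that, if all $p_k\in\mathscr A$, then $q$ is lsc provided it is nonnegative on
$$\Lambda^{\rm P}(x)=\{\lambda:\ \operatorname*{ess\,liminf}_{|\xi|\to\infty}|p(x,\xi)\lambda|=0\}. \tag{3}$$
Panov defines this cone through the spectrum of $\mathscr A$ modulo symbols vanishing at infinity. Both definitions say that $|p(x,\cdot)\lambda|^2$ is not invertible in that quotient.

Theorem 4.2 of [P2] treats the constraints
$$\operatorname{div}(A_s(x)u_r)+\operatorname{div}\operatorname{div}(B_s(x)u_r)\text{ is precompact in }H^{-1}_{\rm loc},\qquad s=1,\dots,m. \tag{4}$$
Here the vector $A_s(x)\lambda$ and the symmetric matrix $B_s(x)\lambda$ are linear in $\lambda$ and continuous in $x$. Let $X_s\subset\mathbb R^n$ be the common real kernel of all the matrices $B_s(x)\lambda$. Write $\xi=\xi_s'+\xi_s''\in X_s\oplus X_s^\perp$ and $\tau_s=(|\xi'_s|^2+|\xi''_s|^4)^{1/2}$. The sufficient condition is nonnegativity on
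$$\Big\{\lambda:\ \liminf_{|\xi|\to\infty}\sum_s\tau_s^{-1}\big|i(A_s(x)\lambda)\cdot\xi_s'-(B_s(x)\lambda)\xi_s''\cdot\xi_s''\big|=0\Big\}. \tag{5}$$

Later work treats $L^p$–$L^q$ sequences [MM], constraints with a characteristic length [AEL], graded Lie groups [FF], abelian groups and bundles [CL], and sequences bounded only microlocally [PP]. In 2026, Li, Su and Zhu [LSZ] treated classical pseudodifferential operators on vector bundles. These results give sufficient conditions in terms of a principal symbol. To my knowledge, no exact criterion was known for arbitrary bounded symbols, or for general inhomogeneous systems, where lower-order terms matter.

We work in $L^2$ on Euclidean domains, and do not claim to contain the extensions to other function spaces or geometries.

### 1.3. New results

Call a linear map $T:L^2(\mathbb R^n;\mathbb C^N)\to L^2_{\rm loc}(\Omega;\mathbb C^m)$ *of multiplier type* if, for every $\chi\in C_c^\infty(\Omega)$, the operator $\chi T$ is a norm limit of finite sums
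$$S=\sum b_k(x)p_k(D),\qquad b_k\in C_c^\infty(\mathbb R^n;\mathbb C^{m\times N}),\quad p_k\in L^\infty(\mathbb R^n). \tag{6}$$
This includes every operator (1), with no condition on the $p_k$ beyond boundedness. Expanding in a Fourier series in $x$ shows that it also includes $p(x,D)$ whenever all $x$-derivatives of $p$ are bounded, locally in $x$ and uniformly in $\xi$. In particular it includes all symbols of order zero.

Fix $g\in C_c^\infty(B(0,1))$ with $\|g\|=1$, and put
$$g_{x,\rho,\xi}(y)=\rho^{-n/2}g\big((y-x)/\rho\big)e^{i\xi\cdot y}.$$
Define
$$\Lambda_T(x)=\{\lambda:\ T(g_{x,\rho_j,\xi_j}\lambda)\to0\text{ in }L^2_{\rm loc}(\Omega)\text{ for some }\rho_j\to0,\ \xi_j\in\mathbb R^n\}.$$

**Theorem A.** *Let $T$ be of multiplier type, and impose (2).*

1. *A positive semidefinite matrix-valued Radon measure $H\nu$ is a defect measure if and only if $H(x)\in\mathcal C(\Lambda_T(x))$ for $\nu$-a.e. $x$.*
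2. *The form $q$ is lsc if and only if $q(x,\lambda)\ge0$ for all $x\in\Omega$ and $\lambda\in\Lambda_T(x)$.*
3. *Let $T$ be as in (1), with $c_k$ smooth. Then $\lambda\in\Lambda_T(x)$ if and only if*
$$\sum_k c_k\,\pi_k(D)(\lambda\delta_x)=0\quad\text{in }\mathcal D'(\Omega)$$
*for some weak-\* limit $(\pi_k)_k$ of $(p_k(\xi_j+\cdot))_k$ with $|\xi_j|\to\infty$.*
4. *Let $T$ be as in (1), with $p_k\in\mathscr A$. Then $\lambda\in\Lambda_T(x)$ if and only if $p(x,\xi_j+\cdot)\lambda\to0$ in $L^2_{\rm loc}(\mathbb R^n)$ for some $|\xi_j|\to\infty$. In particular $\Lambda_T(x)\subset\Lambda^{\rm P}(x)$.*

Differential constraints need a separate theorem, because they need not survive multiplication of $u_r$ by a cutoff.

A *weight* is a continuous function $k>0$ with $k(\xi+\eta)\le C\langle\eta\rangle^Ck(\xi)$. The space $H^k_{\rm loc}(\Omega)$ has the seminorms $\|k\,\widehat{\varphi f}\|$, $\varphi\in C_c^\infty(\Omega)$. Let $k_1,\dots,k_m$ be real powers of semialgebraic weights, for example $k_s=\langle\xi\rangle^{\sigma_s}$ with arbitrary $\sigma_s\in\mathbb R$.

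Let $P$ be any $m\times M$ matrix of complex polynomials of degree at most $d$, where $d\ge1$, with rows $P_s$. Let $a\in C(\Omega;\mathbb C^{M\times N})$. Consider the constraint
$$P_s(D)(au_r)\text{ is precompact in }H^{k_s}_{\rm loc}(\Omega),\qquad s=1,\dots,m. \tag{7}$$
Constant coefficients correspond to $a=I$. Every system $\sum_\alpha D^\alpha(a_\alpha(x)u)$ with continuous coefficients has this form: stack the $a_\alpha$ to obtain $a$.

Let $\mathcal P_\ell$ be the space of polynomial maps $J:\mathbb R^n\to\mathbb C^M$ of degree at most $\ell+d$, with the Euclidean norm on coefficients. Define
$$E_\ell(\xi)J=\Big(k_s(\xi)\,\big[D^\alpha P_s(\xi+D)J\big](0)\Big)_{s\le m,\ |\alpha|\le\ell},$$
$$\Gamma_\ell^\circ=\{J(0):\ \text{there are }|\xi_j|\to\infty\text{ and }J_j\to J\text{ in }\mathcal P_\ell\text{ with }E_\ell(\xi_j)J_j\to0\}.$$
Let $\Gamma_\ell$ be the closure of $\Gamma_\ell^\circ$. Truncation of polynomials shows that these cones decrease with $\ell$.

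**Theorem B.** *There is a computable integer $L=L(n,m,M,d)$ with the following properties.*

1. *$\Gamma_\ell=\Gamma_L=:\Gamma$ for all $\ell\ge L$. If the $k_s$ are semialgebraic, so is $\Gamma$.*
2. *Every defect measure for (7) satisfies $H(x)\in\mathcal C(a(x)^{-1}\Gamma)$ for $\nu$-a.e. $x$. Hence $q$ is lsc if*
$$q(x,\lambda)\ge0\quad\text{whenever }a(x)\lambda\in\Gamma. \tag{8}$$
3. *If every $a(x)$ is surjective, in particular if $a=I$, then (8) is also necessary.*
4. *Let $\Omega$ be bounded and $M=N$, and impose instead the exact constraint $P(D)u_r=0$. Then $q$ is lsc if and only if every $q(x,\cdot)$ is nonnegative on the cone $\Gamma^{\rm ex}$, defined like $\Gamma_L$ but with $E_L(\xi_j)J_j=0$.*

Suppose that $a=I$, that $P$ and a constant $Q$ have coefficients in $\mathbb Q(i)$, and that $k_s=\langle\xi\rangle^{\sigma_s}$ with $\sigma_s\in\mathbb Q$. Then (8) is a first-order sentence over $\mathbb R$ that can be computed from the data. By Tarski's theorem, lower semicontinuity is therefore decidable.

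The restriction on $a$ in part 3 cannot be removed by choosing a better cone.

**Theorem C.** *There is a system (4) on $\mathbb R^3$, with $N=2$ and affine coefficients, for which no family of sets $\Lambda(x)\subset\mathbb C^2$ has the property that $q$ is lsc exactly when $q(x,\cdot)\ge0$ on $\Lambda(x)$ for all $x$.*

Section 6 shows that Theorems A and B contain and strictly improve Theorems 4.1 and 4.2 of [P2].

The proofs use several familiar ideas: Tartar's $\varepsilon$-inequality [T1], localizations at infinity [H2, §10.2], limit operators [RRS], and the Ehrenpreis–Malgrange duality between modules and solutions. The main new steps are the decomposition in Lemma 3 and the lifting of finite jets in Proposition 6.

## 2. Linear algebra

**Lemma 1.** *Let $\Lambda\subset\mathbb C^N$ and $\Gamma\subset\mathbb C^M$ be cones.*

(a) *A Hermitian matrix $H$ belongs to $\mathcal C(\Lambda)$ if and only if $\operatorname{tr}(QH)\ge0$ for every Hermitian $Q$ that is nonnegative on $\Lambda$.*

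(b) *If $H\ge0$, $a\in\mathbb C^{M\times N}$ and $aHa^*\in\mathcal C(\Gamma)$, then $H\in\mathcal C(a^{-1}\Gamma)$.*

*Proof.* (a) Unless it is $\{0\}$, the set $\mathcal C(\Lambda)$ consists of the nonnegative multiples of a compact convex set of trace-one matrices. It is therefore closed and convex, and the separation theorem applies.

(b) Write $H=XX^*$ and $aHa^*=GG^*$, with the columns of $G$ in $\Gamma$. After adding zero columns, $X$ and $G$ have equally many columns. Since $(aX)(aX)^*=GG^*$, there is a unitary $V$ with $aXV=G$. Then $H=(XV)(XV)^*$, and the columns of $XV$ lie in $a^{-1}\Gamma$. ∎

## 3. Proof of Theorem A

Fix $\chi_h\in C_c^\infty(\Omega)$ with $0\le\chi_h\le\chi_{h+1}\le1$, such that each compact subset of $\Omega$ lies in $\{\chi_h=1\}$ for large $h$. Each $\chi_hT$ is bounded, so a diagonal argument shows that $\Lambda_T(x)$ is closed. Thus it is a cone.

Put $\omega_\rho(\zeta)=\rho^n|\hat g(\rho\zeta)|^2$, which is a probability density. For every bounded matrix symbol $s$,
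$$\|s(D)(g_{x,\rho,\xi}\lambda)\|^2=\int|s(\xi+\zeta)\lambda|^2\,\omega_\rho(\zeta)\,d\zeta. \tag{9}$$

### 3.1. A substitute for the commutation lemma

**Lemma 2.** *Let $S$ be as in (6), and write $b_k(y)=\int\tilde b_k(\eta)e^{i\eta\cdot y}d\eta$. For fixed $x$ put*
$$s_x(\xi)=\sum_k\int\tilde b_k(\eta)e^{i\eta\cdot x}p_k(\xi-\eta)\,d\eta. \tag{10}$$
*Then $s_x$ is bounded, and $\|Sf-s_x(D)f\|\le C_S\,\rho\|f\|$ whenever $\operatorname{supp}f\subset B(x,\rho)$.*

*Proof.* We have $e^{i\eta\cdot y}p_k(D)f=p_k(D-\eta)(e^{i\eta\cdot y}f)$ and $\|(e^{i\eta\cdot y}-e^{i\eta\cdot x})f\|\le\rho|\eta|\,\|f\|$. Integrate against the Schwartz functions $\tilde b_k$. ∎

**Lemma 3.** *Suppose that $\|f_j\|=1$, $\operatorname{supp}f_j\subset B(x,1/j)$ and $Tf_j\to0$ in $L^2_{\rm loc}(\Omega)$. Then, for every $\chi\in C_c^\infty(\Omega)$,*
$$\lim_{\rho\to0}\ \limsup_{j\to\infty}\int\big\|\chi T\big(g_{x,\rho,\xi}\,\hat f_j(\xi)\big)\big\|^2d\xi=0 .$$

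*Proof.* For a bounded operator $B$ put
$$N_{j,\rho}(B)=\Big(\int\big\|B\big(g_{x,\rho,\xi}\hat f_j(\xi)\big)\big\|^2d\xi\Big)^{1/2}.$$
This is a seminorm. It is bounded by the norm of $B$ on functions supported in $B(x,\rho)$.

Choose $S$ as in (6) with $\|\chi T-S\|\le\varepsilon$. Lemma 2 gives
$$N_{j,\rho}(\chi T)\le\varepsilon+C_S\rho+N_{j,\rho}(s_x(D)),\qquad \limsup_j\|s_x(D)f_j\|\le\varepsilon .$$
By (9) and Fubini's theorem,
$$N_{j,\rho}(s_x(D))^2=\int\omega_\rho(\zeta)\,\big\|s_x(D)\big(e^{i\zeta\cdot(\cdot-x)}f_j\big)\big\|^2d\zeta .$$
For each $\zeta$ we have $\|e^{i\zeta\cdot(\cdot-x)}f_j-f_j\|\le|\zeta|/j$. The squared norms in the integral are uniformly bounded, so Fatou's lemma gives $\limsup_jN_{j,\rho}(s_x(D))\le\varepsilon$. Let $\rho\to0$, and then $\varepsilon\to0$. ∎

### 3.2. Every defect measure satisfies the condition in part 1

Let $\mu=H\nu$ be generated by $U_r$. By the Besicovitch differentiation theorem, $\mu(B(x,\rho))/\nu(B(x,\rho))\to H(x)$ for $\nu$-a.e. $x$. Fix such an $x$. Approximating indicators of open balls from below, choose real $\varphi_j\in C_c^\infty(B(x,1/j))$, for large $j$, with
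$$\int\varphi_j^2\,d\mu\Big/\int\varphi_j^2\,d\nu\to H(x).$$
If $r_j$ grows fast enough, then $f_j=\varphi_jU_{r_j}/\|\varphi_jU_{r_j}\|$ satisfies $\|\chi_jTf_j\|<1/j$ and $\int f_jf_j^*\to H(x)$.

Let $Q$ be a constant Hermitian matrix that is nonnegative on $\Lambda_T(x)$, and let $\varepsilon>0$. We claim that, for some $h$,
$$\lambda^*Q\lambda+\varepsilon|\lambda|^2+h\|\chi_hT(g_{x,\rho,\xi}\lambda)\|^2\ge0\qquad\text{for all }\lambda,\ \xi\text{ and }\rho<1/h. \tag{11}$$
Otherwise there are violating triples $(\lambda_h,\xi_h,\rho_h)$ with $|\lambda_h|=1$. Along a subsequence $\lambda_h\to\lambda$, and $\|\chi_hT(g_{x,\rho_h,\xi_h}\lambda_h)\|\to0$. Hence $\lambda\in\Lambda_T(x)$ and $\lambda^*Q\lambda\le-\varepsilon$, a contradiction.

Apply (11) to $\lambda=\hat f_j(\xi)$ and integrate in $\xi$. Let $j\to\infty$, and then $\rho\to0$. Plancherel's theorem and Lemma 3 give $\operatorname{tr}(QH(x))\ge-\varepsilon$. By Lemma 1(a), $H(x)\in\mathcal C(\Lambda_T(x))$.

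### 3.3. Every such measure occurs

Let $\lambda\in\Lambda_T(x)$, and let $G_j=g_{x,\rho_j,\xi_j}\lambda$ be as in the definition. Then $G_j\rightharpoonup0$, and $\|(\varphi-\varphi(x))G_j\|\to0$ for each test function $\varphi$. So $G_j$ is admissible, with defect measure $\lambda\lambda^*\delta_x$.

We can add finitely many such sequences, after passing to subsequences so that the ratio of any two of the scales tends to $0$ or $\infty$. The cross terms then vanish, because
$$\int|g_{x,\rho,\xi}|\,|g_{x',\rho',\xi'}|\le C(\rho/\rho')^{n/2}.$$
Thus every finite sum $\sum H_i\delta_{x_i}$ with $H_i\in\mathcal C(\Lambda_T(x_i))$ is the defect measure of a weakly null admissible sequence.

Now let $\mu=H\nu$ satisfy the condition in part 1, with $\operatorname{tr}H=1$. Discard the exceptional null set. Partition the remainder of $\operatorname{supp}\chi_h$ into finitely many Borel sets $F_i$ of diameter less than $1/h$, on each of which $H$ oscillates by less than $1/h$. Choose $x_i\in F_i$. The measures $\mu_h=\sum\nu(F_i)H(x_i)\delta_{x_i}$ converge weak-* to $\mu$.

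Choose a countable family $(\psi_i)\subset C_c^\infty(\Omega)$, containing the $\chi_h$, such that every function in $C_c(\Omega)$ is a uniform limit of members with supports in a common compact set. From a sequence generating $\mu_h$, select one term $U_h$ with
$$\Big|\int\psi_iU_h\Big|+\Big|\int\psi_iU_hU_h^*-\int\psi_i\,d\mu_h\Big|+\|\chi_hT(\psi_iU_h)\|<\frac1h\qquad(i\le h).$$
Then $(U_h)$ is bounded in $L^2_{\rm loc}$. By density it is weakly null, is admissible, and generates $\mu$.

This proves part 1. Part 2 follows; for necessity use the defect measures $\lambda\lambda^*\delta_x$.

### 3.4. The explicit formulas

**Lemma 4.** *For $0\le F\in L^\infty(\mathbb R^n)$, the following are equivalent.*

(a) *$\int F(\xi_j+\zeta)\,\omega_{\rho_j}(\zeta)\,d\zeta\to0$ for some $\rho_j\to0$ and $\xi_j\in\mathbb R^n$.*

(b) *$F(\xi_j+\cdot)\to0$ in $L^1_{\rm loc}$ for some $|\xi_j|\to\infty$.*

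*Proof.* Under (b), the integral tends to zero for each fixed $\rho$. A diagonal argument gives (a).

Assume (a), and put $\tilde F(\xi)=\int F(\xi+\eta)e^{-|\eta|^2}d\eta$. For each $\eta$ we have $\|\omega_\rho(\cdot-\eta)-\omega_\rho\|_{L^1}\to0$ as $\rho\to0$. Dominated convergence gives $\int\tilde F(\xi_j+\zeta)\omega_{\rho_j}(\zeta)\,d\zeta\to0$. Since $\|\omega_\rho\|_\infty\to0$, the mass of $\omega_{\rho_j}(\cdot-\xi_j)$ on any fixed ball tends to zero. Hence $\liminf_{|\xi|\to\infty}\tilde F(\xi)=0$, which gives (b). ∎

*Proof of part 3.* Let $s_h$ be the symbol (10) for $S=\chi_hT$. Put $F=\sum_h\varepsilon_h|s_h\lambda|^2$, with $\varepsilon_h>0$ chosen so that the series converges uniformly. By Lemma 2 and (9), $\lambda\in\Lambda_T(x)$ is equivalent to (a), and hence to (b).

Any sequence $|\xi_j|\to\infty$ has a subsequence along which all $p_k(\xi_j+\cdot)$ converge weak-*, say to $\pi_k$. Then $s_h(\xi_j+\cdot)$ converges pointwise and boundedly to the symbol $s_h^\pi$ obtained from (10) by replacing $p_k$ with $\pi_k$. So (b) says that, for some such limit, $s_h^\pi\lambda=0$ for all $h$. Finally, the first identity in the proof of Lemma 2, applied to $\delta_x$, gives
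$$\chi_h\sum_kc_k\pi_k(D)(\lambda\delta_x)=s_h^\pi(D)(\lambda\delta_x).$$
This proves part 3.

*Proof of part 4.* Any sequence $G_j=g_{x,\rho_j,\xi_j}\lambda$ with $\rho_j\to0$ is weakly null. Compactness of the commutators and continuity of $c_k$ give, in $L^2$,
$$\chi c_k\,p_k(D)G_j=p_k(D)(\chi c_kG_j)+o(1)=\chi(x)c_k(x)\,p_k(D)G_j+o(1).$$
Now apply (9) and Lemma 4 with $F=|p(x,\cdot)\lambda|^2$. ∎

## 4. Proof of Theorem B

### 4.1. Quoted results

We use the following published facts. Here $\zeta=(\zeta_1,\dots,\zeta_n)$ denotes indeterminates.

**(F1)** (Aschenbrenner [A, §4].) Let $O$ be a discrete valuation ring. The solution module of a homogeneous linear system over $O[\zeta]$, with coefficients of degree at most $d$, is generated by finitely many solutions of degree at most $\beta$. The bound $\beta$ is computable and depends only on $n$, $d$ and the size of the system.

**(F2)** (Hermann; see [A, §3].) If a vector in $\mathbb C[\zeta]^M$ of degree at most $\beta$ is a $\mathbb C[\zeta]$-combination of given vectors of degree at most $\beta$, then the coefficients can be chosen of degree at most a computable bound $\beta'(n,M,\beta)$.

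**(F3)** ([BCR], [H2, Appendix A].) Sets defined by first-order formulas over the real field are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. A semialgebraic function of one variable has a convergent Puiseux expansion at $0^+$, with finitely many negative powers.

**(F4)** (Miller [Mi].) A function of one variable definable in the real field with all real power functions is either eventually zero, or asymptotic at $+\infty$ to $cR^\theta$ for some $c\ne0$ and $\theta\in\mathbb R$.

**(F5)** (Hörmander [H1].) If a real polynomial $F$ has a nonempty real zero set $Z$, then $|F(z)|\ge c\langle z\rangle^{-\kappa_1}\operatorname{dist}(z,Z)^{\kappa_2}$ for some $c,\kappa_1,\kappa_2>0$.

**(F6)** (Ehrenpreis, Malgrange, Palamodov; see [H3, §7.6].) The map $P(D):C^\infty(\mathbb R^n)^M\to C^\infty(\mathbb R^n)^m$ has closed range.

Let $\beta$ be the bound in (F1) for $M$ equations in $m+M$ unknowns, and set
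$$L=\beta+\beta'(n,M,\beta),\qquad\Gamma=\Gamma_L .$$

### 4.2. Sufficiency: part 2

Let $U_r$ generate $\mu=H\nu$, and put $W_r=aU_r$. Fix a real $\varphi\in C_c^\infty(\Omega)$. For small $y$ define
$$V_r(\xi,y)=\mathcal F[\varphi(\cdot-y)W_r](\xi).$$
The Leibniz rule gives $(\xi_i+D_{y_i})V_r=\mathcal F[\varphi(\cdot-y)D_iW_r]$. Therefore
$$\big[D_y^\alpha P_s(\xi+D_y)V_r\big](\xi,0)=(-1)^{|\alpha|}\,\mathcal F\big[(D^\alpha\varphi)\,P_s(D)W_r\big](\xi). \tag{12}$$

Let $J_r(\xi)\in\mathcal P_L$ be the Taylor polynomial of $V_r(\xi,\cdot)$ at $0$. Its value at $0$ is $\widehat{\varphi W_r}(\xi)$, and its coefficients are constant multiples of $\mathcal F[(D^\alpha\varphi)W_r](\xi)$. Hence $J_r$ is bounded in $L^2(d\xi)$. By dominated convergence it tends to zero in $L^2$ on each ball. By (7) and (12),
$$\int|E_L(\xi)J_r(\xi)|^2d\xi\to0 .$$

Let $Q'$ be a constant Hermitian $M\times M$ matrix that is nonnegative on $\Gamma$. For every $\varepsilon>0$ there is $R$ such that
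$$J(0)^*Q'J(0)+\varepsilon|J|^2+R\,|E_L(\xi)J|^2\ge0\qquad(|\xi|\ge R,\ J\in\mathcal P_L). \tag{13}$$
Indeed, otherwise there are $|\xi_j|\to\infty$ and unit vectors $J_j\to J$ with $E_L(\xi_j)J_j\to0$ and $J(0)^*Q'J(0)\le-\varepsilon$. This contradicts $J(0)\in\Gamma$.

Insert $J=J_r(\xi)$ in (13) and integrate over $|\xi|\ge R$. Let $r\to\infty$, and then $\varepsilon\to0$. Plancherel's theorem gives
$$\int\varphi^2\operatorname{tr}(Q'aHa^*)\,d\nu\ge0 .$$
Since $\varphi$ is arbitrary, $\operatorname{tr}(Q'aHa^*)\ge0$ holds $\nu$-a.e. Let $Q'$ run through a countable dense set of such matrices. Lemma 1(a) gives $aHa^*\in\mathcal C(\Gamma)$ a.e., and Lemma 1(b) proves part 2.

### 4.3. Lifting finite jets

We first record a classical duality lemma, with its proof.

**Lemma 5.** *Let $\mathcal N$ be a submodule of the module of rows $\mathbb C[\zeta]^{1\times K}$. Suppose that a row $f$ satisfies $f(D)w(0)=0$ for every $w\in C^\infty(\mathbb R^n;\mathbb C^K)$ annihilated by $\mathcal N$. Then $f\in\mathcal N$.*

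*Proof.* Suppose that the class $\bar f$ in $\mathcal X=\mathbb C[\zeta]^{1\times K}/\mathcal N$ is nonzero. Choose a maximal ideal $\mathfrak m$ containing its annihilator. By Krull's intersection theorem, $\bar f\notin\mathfrak m^h\mathcal X$ for some $h$.

The space $\mathcal X/\mathfrak m^h\mathcal X$ is finite-dimensional, and the $\zeta_i$ act on it as commuting linear maps. Choose a linear functional $\theta$ on it with $\theta(\bar f)\ne0$. With $e_i$ the standard rows, set $w_i(x)=\theta(e^{ix\cdot\zeta}\bar e_i)$. Then $b(D)w(x)=\theta(e^{ix\cdot\zeta}\bar b)$ for every polynomial row $b$. So $\mathcal N$ annihilates $w$, while $f(D)w(0)\ne0$. ∎

**Proposition 6.** *If $\gamma\in\Gamma_L^\circ$, there are $|\xi_j|\to\infty$ and $v_j\to v$ in $C^\infty(\mathbb R^n;\mathbb C^M)$ such that $v(0)=\gamma$ and*
$$k_s(\xi_j)\,P_s(\xi_j+D)v_j\to0\quad\text{in }C^\infty(\mathbb R^n),\qquad s=1,\dots,m. \tag{14}$$

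*Proof.* Write $\gamma=J^0(0)$, where $J^0$ is the limit polynomial in the definition of $\Gamma_L^\circ$.

*Step 1: reduction to semialgebraic weights.* Write $k_s=h_s^{\sigma_s}$ with $h_s$ a semialgebraic weight. The function
$$R\mapsto\inf\{|J-J^0|+|E_L(\xi)J|:\ |\xi|=R,\ J\in\mathcal P_L\}$$
has lower limit $0$ at infinity. By (F4) it is $O(R^{-3\varepsilon})$ for some rational $\varepsilon>0$.

Both $h_s$ and $1/h_s$ grow at most polynomially. So, for rational $\sigma_s'$ close to $\sigma_s$, the semialgebraic weights $k_s'=\langle\xi\rangle^\varepsilon h_s^{\sigma_s'}$ satisfy
$$C^{-1}k_s\le k_s'\le C\langle\xi\rangle^{2\varepsilon}k_s .$$
The hypothesis therefore also holds for the $k_s'$, and (14) for the $k_s'$ implies (14) for the $k_s$. We may thus assume that the $k_s$ are semialgebraic.

*Step 2: an analytic curve.* For each $\tau>0$ the set
$$\{(\xi,J):\ |\xi|\ge1/\tau,\ \ |J-J^0|+|E_L(\xi)J|\le\tau\}$$
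is nonempty. Apply (F3), and replace $\tau$ by a suitable integer power of $t$. We obtain a curve $(\xi(t),J(t))$ such that, as $t\to0^+$,
$$|\xi(t)|\to\infty,\qquad J(t)\to J^0,\qquad E_L(\xi(t))J(t)\to0,$$
and such that $\xi(t)$ and $k_s(\xi(t))$ are meromorphic at $t=0$.

Let $O=\mathbb C\{t\}$ be the discrete valuation ring of convergent power series. Let $G(t,\zeta)$ be the matrix with rows $k_s(\xi(t))P_s(\xi(t)+\zeta)$. For some integer $e\ge0$,
$$t^eG(t,\zeta)=\sum_{i\ge0}t^iG_i(\zeta)\in O[\zeta]^{m\times M},$$
and this matrix has degree at most $d$ in $\zeta$.

*Step 3: the limit module.* Define
$$\mathcal S=\{(b,c)\in O[\zeta]^{1\times m}\times O[\zeta]^{1\times M}:\ bG=c\},\qquad\mathcal M=\{c(0,\zeta):(b,c)\in\mathcal S\}.$$
We claim that
$$f\gamma=0\quad\text{for every constant row }f\in\mathcal M. \tag{15}$$

The module $\mathcal S$ is the solution module of $b\,(t^eG)-t^ec=0$. By (F1) it has generators $(b^i,c^i)$ of degree at most $\beta$ in $\zeta$. This bound does not depend on the curve or on $e$. For $|\alpha|\le\beta'$, the number
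$$\big[D^\alpha c^i(t,D)J(t)\big](0)=\big[D^\alpha b^i(t,D)G(t,D)J(t)\big](0)$$
is a linear combination of the entries of $E_L(\xi(t))J(t)$, with coefficients bounded as $t\to0$. Hence
$$\big[D^\alpha c^i(0,D)J^0\big](0)=0\qquad(|\alpha|\le\beta').$$
The rows $c^i(0,\zeta)$ generate $\mathcal M$ over $\mathbb C[\zeta]$. By (F2), a constant row $f\in\mathcal M$ is a combination of them with coefficients of degree at most $\beta'$. Thus $fJ^0(0)=0$, which proves (15).

*Step 4: correctors.* Consider the following finite system for $w_0,\dots,w_e\in C^\infty(\mathbb R^n;\mathbb C^M)$:
$$\sum_{j=0}^hG_{h-j}(D)w_j=0,\qquad h=0,\dots,e. \tag{16}$$
Let $V\subset\mathbb C^M$ be the subspace of values $w_0(0)$ of its solutions, and let $f$ be a constant row annihilating $V$.

By Lemma 5, $(f,0,\dots,0)$ is a polynomial combination of the rows of (16). Denote by $b_{e-h}\in\mathbb C[\zeta]^{1\times m}$ the multiplier of the $h$-th block. Comparing the coefficients of $w_j$ gives
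$$\sum_{h=j}^eb_{e-h}G_{h-j}=\begin{cases}f,&j=0,\\0,&1\le j\le e.\end{cases}$$
Put $b=\sum_{i=0}^et^ib_i$. The left side is the coefficient of $t^{e-j}$ in $b\,(t^eG)$. Thus $bG\in f+tO[\zeta]^{1\times M}$, so $f\in\mathcal M$. By (15), $f\gamma=0$.

Since $f$ was any row annihilating $V$, we have $\gamma\in V$. Choose a solution of (16) with $w_0(0)=\gamma$, and set $w(t)=\sum_{j=0}^et^jw_j$. By (16), $G(t,D)w(t)=O(t)$ in $C^\infty(\mathbb R^n)$. Take $t_j\to0^+$, $\xi_j=\xi(t_j)$, $v_j=w(t_j)$ and $v=w_0$. ∎

### 4.4. Parts 1, 3 and 4

*Part 1.* Taking Taylor polynomials of the $v_j$ in Proposition 6 shows that $\Gamma_L^\circ\subset\Gamma_\ell^\circ$ for every $\ell$. So the cones are constant for $\ell\ge L$. Semialgebraicity follows from (F3).

*Part 3.* Suppose that $q$ is lsc and $a(x_0)\lambda=\gamma\in\Gamma_L^\circ$. With the data of Proposition 6, put
$$W_j(x)=e^{i\xi_j\cdot x}v_j(x-x_0).$$
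Then $P_s(D)W_j=k_s(\xi_j)^{-1}e^{i\xi_j\cdot x}f_{s,j}$, where $f_{s,j}\to0$ in $C^\infty$. Since $k_s(\xi_j+\eta)/k_s(\xi_j)\le C\langle\eta\rangle^C$, it follows that $P_s(D)W_j\to0$ in $H^{k_s}_{\rm loc}$.

Let $a^+=a^*(aa^*)^{-1}$, and set
$$u_j=a^+W_j+e^{i\xi_j\cdot x}(I-a^+a)\lambda .$$
Then $au_j=W_j$. Moreover, $e^{-i\xi_j\cdot x}u_j$ converges locally uniformly to a continuous function $z$ with $z(x_0)=\lambda$. So $u_j$ is weakly null and admissible, with defect measure $zz^*dx$. Hence $q(x,z(x))\ge0$ everywhere, and $q(x_0,\lambda)\ge0$.

A surjective linear map is open, so $a(x_0)^{-1}\Gamma_L^\circ$ is dense in $a(x_0)^{-1}\Gamma$. This proves (8).

*Part 4.* Let $\Gamma^{(\sigma)}$ be the cone for the weights $k_s=\langle\xi\rangle^\sigma$. Apply (F5) to the real polynomial $F(\xi,J)=|E_L(\xi)J|^2$, formed with $k_s=1$, and take $2\sigma\ge\kappa_1$. If $J_j$ is bounded and $\langle\xi_j\rangle^{2\sigma}F(\xi_j,J_j)\to0$, then the distance from $(\xi_j,J_j)$ to the zero set of $F$ tends to zero. Thus $\Gamma^{(\sigma)}=\Gamma^{\rm ex}$ for large $\sigma$. Exact solutions satisfy (7) for every $\sigma$, so part 2 gives sufficiency.

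For necessity, note that $\|\cdot\|_{L^2(\Omega)}$ is a continuous seminorm on $C^\infty(\mathbb R^n)^M$. By (F6) and the open mapping theorem, there are a closed ball $B$, an integer $\kappa$ and a constant $C$ such that
$$\inf_{z\in C^\infty,\ P(D)z=0}\|W-z\|_{L^2(\Omega)}\le C\|P(D)W\|_{C^\kappa(B)}\qquad(W\in C^\infty(\mathbb R^n)^M).$$
Take $\sigma\ge\max(\kappa,\kappa_1/2)$. The functions $W_j$ of part 3 then satisfy $\|P(D)W_j\|_{C^\kappa(B)}\to0$. They can therefore be replaced by exact solutions without changing the weak limit or the defect measure. The argument of part 3 gives $q(x,\cdot)\ge0$ on $\Gamma^{(\sigma)}=\Gamma^{\rm ex}$. ∎

## 5. Proof of Theorem C

The example couples the first two states of a harmonic oscillator. It is motivated by the operator-valued defect measures of [FF].

Use coordinates $(x,y,z)$ on $\mathbb R^3$, with dual variables $(\xi,\eta,\zeta)$. Put $Y=\partial_x+xD_y$ and $Y^*=-\partial_x+xD_y$. For $u_r=(u_r^1,u_r^2)$, require that
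$$Yu_r^1,\quad Y^*u_r^1-D_zu_r^2,\quad Yu_r^2-D_zu_r^1\qquad\text{be precompact in }L^2_{\rm loc}, \tag{17}$$
$$(D_z^2-2D_y)u_r^i\quad(i=1,2)\qquad\text{be precompact in }H^{-1}_{\rm loc}. \tag{18}$$
The expressions in (17) are automatically precompact in $H^{-2}_{\rm loc}$. So (17) is equivalent to precompactness of their gradients in $H^{-1}_{\rm loc}$. Since $xD_yu=D_y(xu)$, the system has the form (4), with affine coefficients.

**Claim.** Every defect measure is a scalar measure times the identity matrix.

Let $U_r$ be weakly null and admissible. Fix a real $\varphi\in C_c^\infty$, and write $V^i=\varphi U_r^i$, suppressing $r$. The functions
$$f_1=YV^1,\qquad f_2=Y^*V^1-D_zV^2,\qquad f_3=YV^2-D_zV^1$$
are bounded in $L^2$ and tend to zero in $H^{-1}$. Let $\Pi$ be the Fourier projection onto $\{|\zeta|\le R\}$, and let $\Pi'=I-\Pi$.

*The region $|\zeta|\le R$.* For any $\psi\in C_c^\infty$, condition (18) and Rellich's theorem give
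$$2D_y(\psi U_r^i)=D_z^2(\psi U_r^i)-2D_z\big((D_z\psi)U_r^i\big)+o(1)\quad\text{in }H^{-1}.$$
Since $\Pi D_z$ is bounded on $H^{-1}$, it follows that $\Pi D_y(\psi U_r^i)\to0$ in $H^{-1}$. Use this with $\psi=\varphi$ and $\psi=x\varphi$, together with $\partial_xV^i=YV^i-D_y(xV^i)$. We find that $\Pi V^i$ and all its first derivatives tend to zero in $H^{-1}$. Hence $\Pi V^i\to0$ in $L^2$.

*The region $|\zeta|>R$.* Let $K$ be the multiplier $\zeta^{-1}\mathbf 1_{|\zeta|>R}$. It is self-adjoint, commutes with $Y$, and has norm $1/R$. Integration by parts gives
$$(\Pi'V^2,V^1)=(V^1,Kf_1)-(f_2,KV^1),$$
$$\|\Pi'V^2\|^2-\|\Pi'V^1\|^2=(V^1,Kf_3)-(f_2,KV^2).$$
To justify these identities, first truncate to bounded $(\eta,\zeta)$. The truncation commutes with all the operators involved, and the equations show that the truncated $V^i$ lie in $H^1$. Then remove the truncation.

Both right sides are $O(1/R)$, uniformly in $r$. Let $r\to\infty$, and then $R\to\infty$. We obtain $(V^2,V^1)\to0$ and $\|V^2\|^2-\|V^1\|^2\to0$. This proves the claim.

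By the claim, $\pm\lambda^*Q\lambda$ is lsc for every traceless Hermitian $Q$. Suppose that a family $\Lambda(x)$ characterized lower semicontinuity. Then all these forms would vanish on $\Lambda(x)$, so $\Lambda(x)\subset\{0\}$. Hence $-|\lambda|^2$ would be lsc.

However, the functions
$$u_r^1=\sqrt r\,\exp\!\big(\tfrac i2r^2y+irz-\tfrac14r^2x^2\big),\qquad u_r^2=rx\,u_r^1$$
make all five expressions in (17) and (18) vanish. They converge weakly to zero, while $|u_r^1|^2\rightharpoonup\sqrt{2\pi}\,\delta(x)$. So $-|\lambda|^2$ is not lsc. ∎

## 6. Comparison and examples

**6.1. Theorem A strictly improves [P2, Theorem 4.1].** Containment is part 4 of Theorem A. The cone can be strictly smaller even for symbols in $\mathscr A$. Let $N=1$ and $p=1-\mathbf 1_E$, where $E$ is open, unbounded and of finite measure. The operators $\varphi\mathbf 1_E(D)$ and $\mathbf 1_E(D)\varphi$ are Hilbert–Schmidt, so $p\in\mathscr A$. Here $\Lambda^{\rm P}=\mathbb C$, while $\Lambda_T=\{0\}$.

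Outside $\mathscr A$, formula (3) gives the wrong cone. Take $T=c(x)e^{i|D|}$ on $\mathbb R^n$, with $c$ smooth. The limit symbols are unimodular multiples of $e^{i\theta\cdot\zeta}$ with $|\theta|=1$. Part 3 of Theorem A gives
$$\Lambda_T(x)=\bigcup_{|y-x|=1}\ker c(y),$$
whereas (3) would give $\ker c(x)$.

**6.2. Theorem B contains [P2, Theorem 4.2].** Given (4), put $a(x)\lambda=(A_s(x)\lambda,B_s(x)\lambda)_s$. Regard it as taking values in the space of tuples $(A_s,B_s)_s$ with $B_s$ symmetric and $B_sX_s=0$. Take $k_s=\langle\xi\rangle^{-1}$ and
$$P_s(\xi)(A,B)=iA_s\cdot\xi-B_s\xi_s''\cdot\xi_s''.$$
For large $\xi$ we have $\tau_s\ge c\langle\xi\rangle$ and $1+|\xi_s''|=o(\tau_s)$. In $[P_s(\xi_j+D)J_j](0)$, the terms containing derivatives of $J_j$, and the term $A_s\cdot\xi_s''$, are $O(1+|\xi_s''|)$. After division by $\tau_s$, every element of $\Gamma_0^\circ$ therefore satisfies the condition in (5). That condition is closed, so $a(x)^{-1}\Gamma_0$ is contained in the cone (5). Thus the level $\ell=0$ already recovers Panov's theorem.

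The improvement is strict. On $\mathbb R^2$, require $\partial_1^2w+\partial_2u$ and $\partial_2^2w+\partial_1v$ to be precompact in $H^{-1}_{\rm loc}$. Taking $\xi=(j,j)$ shows that (5) contains every vector with $\lambda_w=0$. So [P2, Theorem 4.2] covers no indefinite form in $(u,v)$.

At level $\ell=2$, apply $(\xi_2+D_2)^2$ to the first row and $(\xi_1+D_1)^2$ to the second, subtract, and divide by $|\xi|^2$. In the limit, $\theta_2^3\lambda_u=\theta_1^3\lambda_v$ for some real unit vector $\theta$. Hence $\operatorname{Im}(u\bar v)$ is weakly continuous.

**6.3. Jets cannot be replaced by the full symbol.** On $\mathbb R^2$, require $\partial_2(\partial_1u-v)$, $\partial_1u$ and $\partial_1v$ to be precompact in $H^{-1}_{\rm loc}$. Suppose that $\langle\xi_j\rangle^{-1}P(\xi_j)\lambda_j\to0$, with $|\xi_j|\to\infty$ and $\lambda_j\to\lambda\ne0$. Then $\xi_{j,1}/|\xi_j|\to0$ and $i\xi_{j,1}\lambda_{j,u}-\lambda_{j,v}\to0$, so $\operatorname{Re}(\lambda_u\bar\lambda_v)=0$.

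Nevertheless, $u_r=v_r=e^{x_1+irx_2}$ is admissible and weakly null, and $u_r\bar v_r=e^{2x_1}$. So a cone built from asymptotic kernels of the full symbol would give a false theorem.

**6.4. A closed-form case.** Let $p_1,p_2$ be nonconstant polynomials with complex zero sets $Z_1,Z_2$, and let $\Omega$ be bounded. Then $u\bar v$ is weakly continuous along solutions of $p_1(D)u=0$, $p_2(D)v=0$ if and only if
$$\operatorname{dist}(\xi,Z_1)+\operatorname{dist}(\xi,Z_2)\to\infty\qquad(\xi\in\mathbb R^n,\ |\xi|\to\infty).$$

Suppose that this condition holds. Along a subsequence of any $|\xi_j|\to\infty$, one of the two distances, say the $i$-th, tends to infinity. By [H2, Lemma 11.1.4], $|\partial^\alpha p_i(\xi)/p_i(\xi)|\le C\operatorname{dist}(\xi,Z_i)^{-|\alpha|}$. The equation at level $0$ then forces $\lambda_i=0$. So $\lambda_1\bar\lambda_2=0$ on $\Gamma^{\rm ex}$, and Theorem B(4) applies.

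If the condition fails, there are $|\xi_j|\to\infty$ and convergent sequences $z_j^i\in\mathbb C^n$ with $\xi_j+z_j^i\in Z_i$. The solutions $e^{i(\xi_j+z_j^i)\cdot x}$ are weakly null, and their product $u_j\bar v_j$ has a nonzero limit.
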